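# Beyond Special Relativity at all orders: the multiparticle sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Cortés and Relancio constructed deformations of the two-particle kinematics of Special Relativity to second order in the inverse of a high-energy scale $M$, using a change of variables whose generality they assumed. We solve the problem for any number of particles and to all orders, without assuming rotational invariance or associativity. The relativity principle is taken to include the invariant masses of subsystems. If momenta are composed in nested order, we prove that the composition law is, in a unique basis, a covariant law in which the second momentum is first rotated by a Lorentz matrix depending on the first. If every bracketing is allowed, only two classes remain: covariant laws, and Lie groups with a left-invariant metric of constant curvature. In the latter setting, a rotationally invariant kinematics is either covariant in some basis or it is $\kappa$-Poincaré. We also obtain new golden rules at first and second order.

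## I. Introduction

Doubly Special Relativity (DSR) modifies the dispersion relation and the composition of momenta of Special Relativity (SR) while keeping the equivalence of inertial observers. This equivalence relates the coefficients of the two modifications through the so-called golden rules, obtained at first order in $1/M$ in Refs. [1,2]. Carmona, Cortés and Relancio [3] reached second order by applying a change of variables to momenta that transform linearly. They assumed, without proof, that this procedure gives every relativistic kinematics. They also restricted it to two particles, pointing out that higher orders call for changes of variables involving more momenta.

Several families are known to all orders. Lorentz covariant composition laws, of which the Snyder law is the main example, were studied in Refs. [4–6]. In $\kappa$-Poincaré [7], each particle is boosted with a rapidity that depends on the momenta preceding it [8,9]. This backreaction was examined for more general deformations depending on a fixed vector in Ref. [10]. Following Ref. [11], it was shown in Ref. [12] that the translations of a maximally symmetric momentum space define a relativistic two-particle kinematics. That construction includes the hybrid models [13], which interpolate between Snyder and $\kappa$-Poincaré. Each of these works starts from a given geometry, algebra or form of the transformations. To our knowledge, it has not been established whether a general composition law is forced into any of these forms.

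We will answer this question under a requirement that extends the one of Ref. [3] to several particles. There, the mass of each particle must remain invariant when the particle belongs to a pair. Here, the mass of each subsystem must remain invariant when the subsystem belongs to a larger system. Otherwise two observers could disagree on whether a group of particles has the mass of a given resonance. The requirement is stronger than the two-particle relativity principle, and all our results are conditional on it.

Sec. II states the requirement in two versions, according to whether one or all bracketings of the momenta are considered. In Sec. III we find the general solution of the first version at all orders. For this class of theories the result proves that a change of variables gives every kinematics, and it identifies the change explicitly for any number of particles. In Sec. IV we solve the second version. Unless the law is covariant, associativity, maximal symmetry of momentum space and the Yang–Baxter equation then follow from the relativity principle.

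## II. Relativity principle for several particles

### A. A summary of previous results

Momenta belong to Minkowski space $V$. A *kinematics* is a pair of formal power series

$$C(p)=p^2+O(3),\qquad p\oplus q=p+q+O(2),\qquad p\oplus 0=p,\quad 0\oplus q=q, \tag{1}$$

where $O(d)$ denotes terms of degree at least $d$ in the momenta. A term of degree $d$ in $\oplus$ is of order $M^{1-d}$. We usually absorb $M$ in the coefficients.

A *change of basis* is a redefinition $p\to p+O(2)$, common to all particles. It changes the quadratic part of $\oplus$ by a symmetric term, so that

$$[p,q]\equiv\text{quadratic part of }\ p\oplus q-q\oplus p \tag{2}$$

does not depend on the basis.

We write $(p\wedge q)r=p\,(q\cdot r)-q\,(p\cdot r)$, so that $p\wedge q\in\mathfrak{so}(1,3)$, and $\epsilon(p,q,r)_\mu=\epsilon_{\mu\nu\rho\sigma}p^\nu q^\rho r^\sigma$. With $n=(1,0,0,0)$ and in the classical basis, the rotationally invariant first-order law of Refs. [2,3] is

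$$p\oplus q=p+q+\frac1M\big[\gamma_1(q\wedge n)p+\gamma_2(p\wedge n)q+\gamma_3\,\epsilon(p,q,n)\big]. \tag{3}$$

When the first-order terms are absent, the second-order correction found in Ref. [3] is $\delta/M^2$, with

$$\begin{aligned}\delta={}&c_1q^2p+c_2p^2q+(p\cdot q)(c_3p+c_4q)+v_3^Lq_0(p\wedge n)p+v_3^Rp_0(q\wedge n)q\\&+(v_4^Lp_0+v_5^Lq_0)(q\wedge n)p+(v_4^Rq_0+v_5^Rp_0)(p\wedge n)q+(\gamma_{12}p_0+\gamma_{13}q_0)\,\epsilon(p,q,n).\end{aligned} \tag{4}$$

The two-particle relativity principle leaves these twelve coefficients free.

### B. Invariant masses of subsystems

A deformed Lorentz generator of an ordered system $(p_1,\dots,p_N)$ is a formal vector field $X_J$ such that

$$X_Jp_i=Jp_i+O(2),\qquad J\in\mathfrak{so}(1,3). \tag{5}$$

The corrections may depend on all $N$ momenta. The squared masses of the consecutive subsystems are

$$s_{ij}=C\big(p_i\oplus(p_{i+1}\oplus(\cdots\oplus p_j))\big),\qquad 1\le i\le j\le N. \tag{6}$$

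We will consider two conditions.

* The **nested condition** for $N$ particles: for each $J$ there is an $X_J$ that annihilates every $s_{ij}$.
* The **full condition** for $N$ particles: for each $J$ there is an $X_J$ that annihilates $C(p_i\oplus\cdots\oplus p_j)$ for all $i\le j$ and all bracketings.

Both are independent of the basis. For $N=2$ they ask only that $C(p)$, $C(q)$ and $C(p\oplus q)$ be invariant, as they are in Ref. [3]. We do not assume that the $X_J$ close an algebra, or that the total momentum transforms as a single momentum. Transformations with both properties will come out of the solution. Nesting from the other side gives the mirror image of our results.

### C. Covariant notation

The words *invariant* and *covariant* will refer to linear Lorentz transformations acting on all arguments. The action of $J$ on a function is denoted by $L_J$. For example,

$$L_J\delta=(Jp\cdot\partial_p+Jq\cdot\partial_q)\delta-J\delta,$$

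and $\delta$ is covariant when $L_J\delta=0$ for all $J$. We need four standard facts.

1. Every invariant polynomial in a set of vectors is a polynomial in their scalar products and determinants [14]. Hence a covariant vector function of one momentum has the form $f(p^2)p$, and a covariant $\mathfrak{so}(1,3)$-valued function of one momentum vanishes. A covariant composition law, denoted by $\boxplus$, has the form [5]
$$p\boxplus q=A\,p+B\,q, \tag{7}$$
where $A,B$ are series in $p^2,\ p\cdot q,\ q^2$, with $A=1$ at $q=0$ and $B=1$ at $p=0$.

2. Finite-dimensional representations of $\mathfrak{so}(1,3)$ are completely reducible, and their first cohomology vanishes (Whitehead's lemma).

3. Let $w(p)$ be homogeneous of degree $d$, with $p\cdot w(p)=0$. Then $w(p)=k(p)p$, where $k_{\mu\nu}=(\partial_\nu w_\mu-\partial_\mu w_\nu)/(d+1)$ takes values in $\mathfrak{so}(1,3)$. This follows from Euler's identity and $p^\nu\partial_\mu w_\nu=-w_\mu$.

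4. There is a basis in which $C=p^2$. Indeed, by Euler's identity the lowest correction to $p^2$ can be written as $2p\cdot w(p)$. It is removed by taking $p+w(p)$ as the new variable, and one iterates.

## III. Beyond SR at all orders

This section is devoted to the proof of the following statement.

**Result 1.** *A kinematics satisfies the nested condition for four particles if and only if there is a basis in which*

$$C(p)=p^2,\qquad p\oplus q=p\boxplus h(p)q. \tag{8}$$

*Here $\boxplus$ is any covariant law, and $h$ is the exponential of any $\mathfrak{so}(1,3)$-valued series in $p$ without constant term. The basis, $\boxplus$ and $h$ are unique, and they converge near zero momentum if $C$ and $\oplus$ do. The nested condition then holds for every $N$.*

### A. Change of variables for any number of particles

Given the law (8), define

$$P_i=H_ip_i,\qquad H_1=1,\qquad H_i=h(p_1)\cdots h(p_{i-1}). \tag{9}$$

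This map is invertible and satisfies $P_i^2=p_i^2$. It reduces to the map for $N-1$ particles when one momentum vanishes. It is therefore an $N$-particle change of variables in the sense of Ref. [3].

Covariance of $\boxplus$ gives $H_i(p_i\oplus r)=P_i\boxplus H_{i+1}r$. By iteration,

$$H_i\big(p_i\oplus(\cdots\oplus p_j)\big)=P_i\boxplus(\cdots\boxplus P_j). \tag{10}$$

Thus $s_{ij}$ equals the invariant function

$$I_{ij}(P)=\big(P_i\boxplus(\cdots\boxplus P_j)\big)^2 .$$

The transformations $P_i\to\Lambda P_i$ form a group and preserve every $s_{ij}$. By Eq. (10) with $i=1$, they act linearly on the total momentum. In the original variables they read

$$p_i'=\Lambda_ip_i,\qquad \Lambda_1=\Lambda,\qquad \Lambda_{i+1}=h(p_i')^{-1}\Lambda_i\,h(p_i). \tag{11}$$

This proves that Eq. (8) is sufficient, for every $N$.

We will also need to recover the scalar products from the masses. By Eq. (7), the $I_{ij}$ are series in the $P_i\cdot P_j$, with linear part $(P_i+\dots+P_j)^2$. This linear part is invertible, so there are series $\Phi_{ij}$ with

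$$P_i\cdot P_j=\Phi_{ij}(I). \tag{12}$$

One has $\Phi_{ii}=I_{ii}$. For $i<j$, the linear part of $\Phi_{ij}$ is $\tfrac12(I_{ij}-I_{i+1,j}-I_{i,j-1}+I_{i+1,j-1})$. Here and below, a quantity whose first index exceeds the second is zero.

### B. The relativity principle order by order

Assume now the nested condition for $N=4$. We will reach Eq. (8) by induction on the degree. Suppose that in some basis

$$C=p^2,\qquad p\oplus q=p\boxplus h(p)q+\delta(p,q)+O(d+1), \tag{13}$$

where $\delta$ is homogeneous of degree $d\ge2$ and vanishes at $p=0$ and at $q=0$. By fact 4, this holds for $d=2$ with $\boxplus=+$ and $h=1$.

Introduce the polynomials

$$S_{ij}=p_i+\dots+p_j,\qquad \Delta_{ij}=\sum_{m=i}^{j-1}\delta(p_m,S_{m+1,j}),\qquad E_{ij}=S_{ij}\cdot\Delta_{ij},$$

$$F_{ij}[\delta]=E_{ij}-E_{i+1,j}-E_{i,j-1}+E_{i+1,j-1}\quad(i<j),\qquad F_{ii}=0. \tag{14}$$

The term $\delta$ adds $\Delta_{ij}+O(d+1)$ to the nested composition. In the variables (9) we therefore have $s_{ij}=I_{ij}+2E_{ij}+O(d+2)$, and

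$$\Phi_{ij}(s)=P_i\cdot P_j+F_{ij}[\delta](P)+O(d+2). \tag{15}$$

The left-hand side is annihilated by $X_J$. Write $X_JP_i=JP_i+Y_i$, with $Y_i=O(2)$, and let $-u_i$ be the part of $Y_i$ of degree $d$. Apply $X_J$ to Eq. (15) and keep the terms of degree $d+1$. Since $L_JF_{ij}[\delta]=F_{ij}[L_J\delta]$, the result is

$$F_{ij}[L_J\delta]=P_i\cdot u_j+P_j\cdot u_i\quad(i<j),\qquad P_i\cdot u_i=0. \tag{16}$$

The unknown $u_i$ can be eliminated in the same way as displacements are eliminated by a self-stress in the theory of rigid frameworks [15]. For real numbers $t_i$, Eq. (16) gives

$$\sum_{i<j}t_it_jF_{ij}=\Big(\sum_it_iP_i\Big)\cdot\Big(\sum_jt_ju_j\Big).$$

Hence every $L_J\delta$ solves the linear condition

$$\sum_{i<j}t_it_j\,F_{ij}(p_1,\dots,p_4)=0\qquad\text{whenever}\qquad\sum_it_ip_i=0. \tag{17}$$

### C. Solution of the linear condition

We will show that the homogeneous polynomials $\delta$ of degree $d$ that vanish at $p=0$ and at $q=0$ and solve Eq. (17) are exactly

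$$\delta(p,q)=k(p)q+w(p+q)-w(p)-w(q),\qquad k(p)\in\mathfrak{so}(1,3),\quad p\cdot w(p)=0, \tag{18}$$

with $k$ of degree $d-1$ and $w$ of degree $d$.

These are solutions. For them one finds $E_{ij}=S_{ij}\cdot(u_i+\dots+u_j)$, where

$$u_i=\sum_{m<i}k(p_m)p_i-w(p_i).$$

Since $p_i\cdot u_i=0$, the $F_{ij}$ have the form (16), and Eq. (17) follows.

Conversely, let $\delta$ be a solution and put $D(p,q)=(p+q)\cdot\delta(p,q)$. From the definitions,

$$E_{ij}-E_{i+1,j}=D(p_i,S_{i+1,j})+p_i\cdot\Delta_{i+1,j},$$

so that, for $i<j$,

$$F_{ij}=D(p_i,S_{i+1,j})-D(p_i,S_{i+1,j-1})+p_i\cdot(\Delta_{i+1,j}-\Delta_{i+1,j-1}). \tag{19}$$

*First step: removing $D$.* Let $D_\ell$ be the part of $D$ of degree $\ell$ in its first argument, so that $\ell\ge1$. The substitution $(p_1,t_1)\to(\rho p_1,t_1/\rho)$ preserves the constraint in Eq. (17). It multiplies the terms containing $D_\ell(p_1,\cdot)$ by $\rho^{\ell-1}$ and leaves the others unchanged. For each $\ell\ge2$ those terms must therefore vanish separately.

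Set $p=p_1$, $y_j=S_{2j}$ and $\tau_j=t_j-t_{j+1}$ for $j=2,3,4$, with $t_5=0$. These are independent variables, and the condition becomes

$$\sum_{j=2}^4\tau_jD_\ell(p,y_j)=0\qquad\text{whenever}\qquad t_1p+\sum_{j=2}^4\tau_jy_j=0,\quad t_1\neq0 .$$

Taking $\tau_4=-1$ gives

$$D_\ell(p,\ \tau_2y_2+\tau_3y_3+t_1p)=\tau_2D_\ell(p,y_2)+\tau_3D_\ell(p,y_3).$$

This is a polynomial identity, so it also holds at $t_1=0$. It says that $D_\ell(p,y)$ is linear in $y$ and vanishes at $y=p$. Among the values $\ell\ge2$ only $\ell=d$ survives, and so

$$D(p,q)=q\cdot w_1(p)+p\cdot w_2(q),\qquad p\cdot w_1(p)=0,$$

with $w_1,w_2$ of degree $d$. Since $D(p,-p)=0$, we also have $p\cdot w_2(p)=0$.

For the solution (18),

$$D=-q\cdot k(p)p-q\cdot w(p)-p\cdot w(q).$$

Choose $w=-w_2$, and use fact 3 to choose $k$ with $k(p)p=w_2(p)-w_1(p)$. After subtracting this solution from $\delta$, we may assume $D=0$.

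*Second step: the case $D=0$.* Equation (19) now gives

$$F_{13}=p_1\cdot\delta(p_2,p_3),\qquad F_{14}=p_1\cdot\big[\delta(p_2,p_3+p_4)+\delta(p_3,p_4)-\delta(p_2,p_3)\big].$$

Equation (17) with $t=(1,0,1,0)$ and $p_1=-p_3$ gives $q\cdot\delta(p,q)=0$ for all $p,q$. With $t=(1,0,0,1)$ and $p_1=-p_4$, it then gives

$$(q'-q)\cdot\big[\delta(p,q')-\delta(p,q)\big]=0 .$$

Together these imply $q'\cdot\delta(p,q)=-q\cdot\delta(p,q')$. Hence $\delta$ is linear in $q$ with an antisymmetric matrix, that is, $\delta=k(p)q$. This proves Eq. (18).

We can now complete the induction. The polynomials (18) form a Lorentz submodule of the finite-dimensional space of possible corrections $\delta$. By fact 2 this submodule has an invariant complement. Let $\delta_0$ be the component, in that complement, of the $\delta$ in Eq. (13). We showed that $L_J\delta$ lies in the submodule, so $L_J\delta_0=0$ for all $J$. Therefore

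$$\delta=\delta_0+k(p)q+w(p+q)-w(p)-w(q),\qquad\delta_0\ \text{covariant}. \tag{20}$$

Absorb $\delta_0$ in $\boxplus$, and replace $h$ by $he^{k}$. Then write $w(p)=\tilde k(p)p$ by fact 3, and change the basis by $p\to e^{-\tilde k(p)}p$. This preserves $p^2$ exactly, removes the last three terms of Eq. (20), and does not affect lower degrees. We obtain Eq. (13) with $d+1$ in place of $d$.

Each coefficient is modified only finitely many times. The procedure therefore defines formal series, and they satisfy Eq. (8).

### D. The choice of momentum variables

To prove uniqueness we use, as in Ref. [12], the tetrad

$$e(p)=\left.\frac{\partial(p\oplus q)}{\partial q}\right|_{q=0}.$$

Let $g$ be the metric on momentum space for which this tetrad is orthonormal. The metric and its Riemann normal coordinates $x$ at the origin do not depend on the basis.

In a basis where Eq. (8) holds, $e(p)=e_0(p)h(p)$, where $e_0$ is the tetrad of $\boxplus$. By fact 1, $e_0$ is a combination of the identity and $p_\mu p^\nu$ with coefficients depending on $p^2$. In particular it is self-adjoint with respect to the Minkowski metric.

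It follows that $g$ is Lorentz invariant. Its exponential map is then covariant, so $p=f(x^2)x$ with $f(0)=1$. Consequently $C=\varphi(x^2)$ for a series $\varphi$. With $\dagger$ denoting the Minkowski adjoint, we have $ee^\dagger=e_0^2$, and

$$p=x\sqrt{\varphi(x^2)/x^2},\qquad h=(ee^\dagger)^{-1/2}e,\qquad p\boxplus q=p\oplus h(p)^{-1}q. \tag{21}$$

These formulas determine the basis, $h$ and $\boxplus$, in that order.

If $C$ and $\oplus$ are analytic near the origin, so are $g$, its exponential map, and $\varphi$. All the operations in Eq. (21) then preserve analyticity. This completes the proof of Result 1.

Along the way we have found that $C$ is a function of the squared geodesic distance $x^2$. This relation is a postulate in relative locality [16], and here it is a consequence of the nested condition.

The Lorentz transformations are also unique, up to a change of variables, provided that the $X_J$ close the Lorentz algebra. The argument is that of Ref. [17]. By Eq. (12), the field $X_J-L_J$ annihilates all the $P_i\cdot P_j$, and so does each of its homogeneous parts. Its lowest part is a one-cocycle with values in the module of homogeneous fields having this property. By Whitehead's lemma it is removed by conjugating with the flow of one such field, and that flow preserves every $s_{ij}$. Iterating, one brings the generators to those of Eq. (11).

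### E. New golden rules at second order

Equation (21) commutes with rotations. For a rotationally invariant kinematics, therefore,

$$h(p)=\exp\big[f_1\,p\wedge n+f_2\,{*}(p\wedge n)\big], \tag{22}$$

where $*$ is the Hodge dual and $f_1,f_2$ are arbitrary series in $p_0$ and $\vec p^{\,2}$. Together with Eq. (7), this is the general rotationally invariant solution at all orders.

Let us compare it with Eq. (4), which must have the form (20). Averaging over rotations, we may take $k$ and $w$ rotationally invariant. Then $k$ is a combination of $p_0\,p\wedge n$ and $p_0\,{*}(p\wedge n)$, which produce the terms $v_5^R$ and $\gamma_{12}$. The function $w$ is a multiple of $p_0(p\wedge n)p$, which contributes equally to the six coefficients $v_3^{L,R},v_4^{L,R},v_5^{L,R}$.

The twelve structures in Eq. (4) are linearly independent. Hence Eq. (4) is the second-order term of a kinematics satisfying the nested condition if and only if

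$$v_3^L=v_3^R=v_4^L=v_4^R=v_5^L,\qquad\gamma_{13}=0. \tag{23}$$

These five rules are additional to those of Ref. [3].

The number four in Result 1 cannot be lowered. Consider

$$C=p^2,\qquad p\oplus q=R(p,q)(p+q),\qquad R(p,q)=\exp\big[q_0\,{*}(p\wedge n)/M^2\big].$$

This law has $\gamma_{13}\neq0$, so it violates Eq. (23). For three particles, put $P_1=R(p_2,p_3)^{-1}p_1$, $P_2=p_2$ and $P_3=p_3$. Since $R(p,q)p=p$, one finds $s_{ij}=(P_i+\dots+P_j)^2$ for all $i\le j\le3$. The nested condition for three particles thus holds exactly.

## IV. Relation with the formalism of Hopf algebras

We turn to the full condition. The commutator (2) determines a unique linear map $b:V\to\mathfrak{so}(1,3)$ with $b(p)q-b(q)p=[p,q]$. It is given by the Koszul formula

$$2\,r\cdot b(p)q=r\cdot[p,q]-p\cdot[q,r]+q\cdot[r,p].$$

A covariant law has no quadratic terms, so $b$ is the linear part of $h$ in Eq. (8).

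**Result 2.** *A kinematics satisfies the full condition for four particles if and only if it belongs to one of the following classes.*

*(I) $b=0$, and in some basis $C=p^2$ and $\oplus$ is covariant.*

*(II) $b\ne0$, and for some constant $K$*

$$[b(p),b(q)]-b([p,q])=K\,p\wedge q. \tag{24}$$

*The law $\oplus$ is, up to a change of basis, the local group law of the Lie algebra (2). The left-invariant metric $g$ has constant curvature $K$, and $C=\varphi(\sigma)$, where $\sigma$ is the squared geodesic distance from the origin and $\varphi(\sigma)=\sigma+O(\sigma^2)$.*

*Every nonzero solution of Eq. (24) occurs, with any such $\varphi$. In both classes the full condition holds for every $N$.*

### A. Covariance or associativity

Assume the full condition for $N=4$. It includes the nested one, so we may work with Eq. (8). We will show that either $h=1$ or $\oplus$ is associative.

We first note that any series annihilated by all the $X_J$ is an invariant function of $P_1,\dots,P_4$. By Eq. (12), the $X_J$ annihilate the scalar products of the $P_i$. They also annihilate the determinant, whose square is a polynomial in those products. By fact 1 they annihilate every invariant polynomial. Now, the lowest homogeneous part of a series annihilated by all the $X_J$ is invariant, by Eq. (5). We can subtract it and repeat the argument.

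For three momenta $p,q,r$, write

$$Q_1=p,\qquad Q_2=h(p)q,\qquad Q_3=h(p)h(q)r,$$

and define a Lorentz matrix $G$ by

$$h(p\oplus q)=G(Q_1,Q_2)\,h(p)h(q). \tag{25}$$

The two bracketings are

$$\begin{aligned}T&\equiv(p\oplus q)\oplus r=(Q_1\boxplus Q_2)\boxplus G(Q_1,Q_2)Q_3,\\ T'&\equiv p\oplus(q\oplus r)=Q_1\boxplus(Q_2\boxplus Q_3).\end{aligned} \tag{26}$$

Clearly $T'$ is a covariant function of the $Q_i$. To see that $T$ is also covariant, add a fourth particle and consider the system $(l,p,q,r)$. Put $Q_0=h(l)^{-1}l$. The variables (9) of this system are $h(l)Q_0,\dots,h(l)Q_3$, and

$$C(l\oplus T)=(Q_0\boxplus T)^2 .$$

By the full condition and the previous remark, this is an invariant function of the variables (9). It is therefore an invariant function of the independent variables $Q_0,\dots,Q_3$.

Its part of degree zero in $Q_0$ is $T^2$. Its part of degree one is $a(T^2)\,Q_0\cdot T$, for a series $a$ with $a(0)=2$. Thus $Q_0\cdot T$ is invariant, which means that $T$ is covariant. Solving Eq. (26) for the second argument of $\boxplus$, we conclude that $G$ is covariant.

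Suppose that $h\ne1$, and let $h_\ell$, of degree $\ell\geq1$, be the lowest term of $h-1$. It takes values in $\mathfrak{so}(1,3)$. By Eq. (25), the term of degree $\ell$ in $G$ is

$$h_\ell(Q_1+Q_2)-h_\ell(Q_1)-h_\ell(Q_2).$$

If $\ell\ge2$, setting $Q_1=Q_2$ shows that $(2^\ell-2)h_\ell$ is covariant. Then $h_\ell=0$ by fact 1, which is a contradiction. Hence $\ell=1$ and $b\neq0$.

Next, apply Eq. (25) twice to each bracketing. With $H=h(p)h(q)h(r)$, and using the covariance of $G$ in the second line,

$$\begin{aligned}h(T)&=G\big(Q_1\boxplus Q_2,\ G(Q_1,Q_2)Q_3\big)\,G(Q_1,Q_2)\,H,\\ h(T')&=G(Q_1,\ Q_2\boxplus Q_3)\,G(Q_2,Q_3)\,H .\end{aligned}$$

The factor $H$ cancels in $h(T)h(T')^{-1}$, which is therefore covariant.

If $T\ne T'$, let $\alpha(Q_1,Q_2,Q_3)$ be the lowest term of $T-T'$. It is covariant, and

$$h(T)h(T')^{-1}=1+b(\alpha)+\text{higher degrees}.$$

Thus $b(\alpha)$ is covariant as well, and $(L_Jb)(\alpha)=0$ for all $J$. The values of $\alpha$ span a nonzero Lorentz invariant subspace of $V$, which must be all of $V$. Hence $L_Jb=0$, and $b=0$ by fact 1. This is again a contradiction.

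We conclude that either $h=1$, which is class (I), or $b\neq0$ and $\oplus$ is associative.

### B. Curvature of momentum space

An associative law is a formal group law. Up to a change of basis, it is the Baker–Campbell–Hausdorff series of its Lie algebra [18], which is Eq. (2). The tetrad $e$ consists of left-invariant fields, so $g$ is left-invariant.

In this frame the Levi-Civita connection is $\nabla_pq=b(p)q$, since this connection is metric and has no torsion. Its curvature is the left-hand side of Eq. (24).

We saw in Sec. III D that $g$ is also Lorentz invariant. By fact 1, its curvature at the origin is a combination of $p\wedge q$ and ${*}(p\wedge q)$, and the first Bianchi identity excludes the second term. This proves Eq. (24). The form of $C$ was obtained in Sec. III D.

For the converse, in class (I) the linear transformations preserve all the masses. In class (II), let $b$ solve Eq. (24). Then

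$$\sum_{\rm cyc}[[p,q],r]=\sum_{\rm cyc}\big(b([p,q])-[b(p),b(q)]\big)r=-K\sum_{\rm cyc}(p\wedge q)r=0,$$

so the Jacobi identity holds. The associated local Lie group has a left-invariant metric of constant curvature. In normal coordinates, the linear Lorentz transformations are isometries of this metric.

Use the partial products $x_i=p_1\oplus\cdots\oplus p_i$ as variables, with $x_0=0$. Let $\sigma(x,y)$ be the squared geodesic distance between two points. Left invariance gives

$$C(p_i\oplus\cdots\oplus p_j)=\varphi\big(\sigma(x_{i-1},x_j)\big).$$

All these functions are preserved by $x_i\to\Lambda x_i$, whose generators satisfy Eq. (5). This completes the proof of Result 2.

Equation (24) is the generalized classical Yang–Baxter equation of the Poincaré algebra for $r$-matrices of the form translation $\wedge$ Lorentz generator. Zakrzewski [19] writes it as $[b,b]=t\,\Omega$. He lists its solutions for $t=0$ and gives families of solutions for $t\neq0$. Thus the first-order term of any kinematics in class (II) defines a Lie bialgebra structure on the Poincaré algebra, and it fixes the composition law to all orders.

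### C. $\kappa$-Poincaré

Let us solve Eq. (24) when the deformation is built from a single nonzero vector $n$, as in the covariant notation of Ref. [3]. We allow $n$ to be timelike, spacelike or null. Then

$$b(p)=\lambda\,(p\wedge n),\qquad\lambda=\nu+\omega\,{*},$$

with real $\nu,\omega$. For the law (3), $\nu=(\gamma_2-\gamma_1)/M$ and $|\omega|=|\gamma_3|/M$.

Recall that ${*}^2=-1$, and that ${*}$ commutes with the adjoint action. Put

$$u=(n\cdot q)p-(n\cdot p)q,\qquad z={*}(p\wedge n)\,q .$$

Then $[p,q]=\nu u+2\omega z$, and

$$[p\wedge n,\,q\wedge n]=u\wedge n-n^2\,p\wedge q .$$

Since ${*}(p\wedge n)$ annihilates $n$, we also have

$$z\wedge n=[{*}(p\wedge n),\,q\wedge n]={*}(u\wedge n-n^2\,p\wedge q).$$

Substitution gives

$$[b(p),b(q)]-b([p,q])=-(\nu^2+\omega^2)\,n^2\,p\wedge q-\omega\,\lambda\,{*}(u\wedge n). \tag{27}$$

The linear map $p\wedge q\mapsto u\wedge n$ is nonzero and has rank at most three on a six-dimensional space. If $\omega\ne0$, the operator $\omega\lambda{*}$ is invertible, so the last term of Eq. (27) cannot be a multiple of $p\wedge q$. Equation (24) therefore holds exactly when $\omega=0$, and then

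$$[p,q]=\nu\big[(n\cdot q)p-(n\cdot p)q\big],\qquad K=-\nu^2n^2 .$$

This is the $\kappa$-Minkowski algebra, whose group law is the composition law of $\kappa$-Poincaré [7,8].

For a rotationally invariant kinematics, the full condition thus has three consequences.

1. There is a new golden rule already at first order: $\gamma_3=0$.
2. If $\gamma_1\ne\gamma_2$, the composition law is that of $\kappa$-Poincaré to all orders, up to a change of basis, and $C$ is a function of its Casimir.
3. If $\gamma_1=\gamma_2$, the law is covariant to all orders in some basis. For Eq. (4), this adds $v_5^R=v_3^L$ and $\gamma_{12}=0$ to the rules (23).

The hybrid models, in the form given in Ref. [12], separate the two conditions. Their translations are isometries of a maximally symmetric space, and each differs from a Snyder translation by a Lorentz transformation. They therefore have the form (8) and satisfy the nested condition. They are nonassociative and have $[p,q]\ne0$, so they violate the full condition.

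## V. Conclusions

We have classified, to all orders in $1/M$ and for any number of particles, the kinematics in which the invariant masses of subsystems are observer independent. For nested compositions, their classes under changes of basis correspond one to one to pairs formed by a covariant law and a Lorentz matrix $h(p)$. All of them come from linearly transforming momenta through the explicit change of variables (9). Within this class, the assumption of Ref. [3] is therefore correct, and the change of variables converges when the kinematics is analytic.

If one transformation must serve for all bracketings, the first-order commutator decides between two possibilities. When it vanishes, the kinematics is covariant in some basis. When it does not, the law is a group law and momentum space is maximally symmetric. With rotational invariance, $\kappa$-Poincaré is then the only deformation whose first-order terms cannot be removed by a change of basis.

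Our results concern power series around zero momentum and a kinematics common to all species. They do not exclude theories in which the masses of subsystems depend on the observer. We have also not listed the solutions of Eq. (24) beyond the case of a single fixed vector. Whether a dynamical theory requires the nested or the full condition remains to be determined.
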